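\documentclass{amsart}
\usepackage[mathscr]{eucal}

\title[Strict sums of projections]{A short proof of the projection decomposition theorem for multiplier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\h}{\mathscr H}
\newcommand{\Mul}{\mathscr M}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kaftal, Ng and Zhang that identifies the strictly convergent sums of projections of a $\sigma$-unital purely infinite simple $C^*$-algebra $\A$. Its main assertion is that every positive $A\in\Mul(\A)$ with $\|A\|>1$ and $\|A\|_{ess}\ge 1$ is such a sum.

The projections come from one explicit formula, obtained by centering a family of partial isometries at its mean. This formula and a single $2\times2$ rotation replace weak divisibility, Fillmore's theorem on matrices, and block tri-diagonal approximation. The cases $\|A\|_{ess}>1$ and $\|A\|_{ess}=1$ are handled together.
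\end{abstract}

\maketitle

\section{\bf Introduction and the main result}

The study of sums of projections goes back to Fillmore \cite{Fillmore}, who showed that a positive matrix is such a sum exactly when its trace is an integer not smaller than its rank. Dykema, Freeman, Kornelson, Larson, Ordower and Weber \cite{DFKLOW}, motivated by frame theory, showed that a positive operator on a separable Hilbert space $\h$ is a strongly convergent sum of projections whenever its essential norm exceeds $1$. Kaftal, Ng and Zhang then determined all such sums in $\mathbb B(\h)$ and in $\sigma$-finite type III factors \cite{KNZstrong}.

In \cite{KNZ} the same authors treated the multiplier algebra $\Mul(\A)$ of a purely infinite simple $C^*$-algebra $\A$. Here $T_n\to T$ \emph{strictly} if $T_na\to Ta$ and $aT_n\to aT$ in norm for all $a\in\A$, and the essential norm is $\|T\|_{ess}:=\inf_{a\in\A}\|T-a\|$. The purpose of this note is to give a simpler proof of their result.

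\begin{thm}[{\cite[Theorem 1.1]{KNZ}}]\label{T:main}
Suppose that $\A$ is a $\sigma$-unital purely infinite simple $C^*$-algebra. A positive element $A\in\Mul(\A)$ is the sum of a finite or strictly convergent series of projections of $\A$ precisely when it satisfies one of the following mutually exclusive conditions:
\begin{enumerate}
\item[(i)] $\|A\|_{ess}>1$;
\item[(ii)] $\|A\|_{ess}=1<\|A\|$;
\item[(iii)] $A$ is a projection that does not lie in $\A$;
\item[(iv)] $A$ is a finite sum of projections of $\A$.
\end{enumerate}
\end{thm}

The difficulty lies in the sufficiency of (i) and, above all, of (ii). The proof in \cite{KNZ} has two parts. The first approximates a positive element of $\A$ of norm greater than $1$ by finite sums of projections. It uses approximation by elements of finite spectrum, weak divisibility, and Fillmore's theorem. The second writes $A$ as a strict sum of such elements. In case (ii) it uses a block tri-diagonal approximation, the extraction of a diagonal part, and estimates on an infinite unitary matrix. Later work deals with finite sums of projections \cite{KNZpos,KNZtorsion} and improves the tri-diagonal form to a bi-diagonal one \cite{KNZcomp}, but we know of no other proof of Theorem~\ref{T:main}.

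Our proof needs none of these tools. It rests on two standard properties of purely infinite simple algebras, both also used in \cite{KNZ}: comparison of projections and the existence of approximate identities of projections.

In Section 2 we show that $xx^*$, for $x\in\A e$ with $e$ a projection of $\A$, becomes almost a finite sum of projections once a proper part of $\lambda p$ is added to it (Lemma~\ref{L:simplex}). Here $\lambda>1$, and $p$ is an arbitrary nonzero projection, which need not be orthogonal to $x$.

In Section 3 we find such a $\lambda p$ that lies below $A$ and is small in the strict topology (Lemma~\ref{L:rotation}). We can then subtract from $A$ a finite sum of projections so that the remainder is strictly small, while the unused part of $\lambda p$ keeps its norm above $1$ (Proposition~\ref{P:step}). Repeating this step proves the theorem.

Three ideas are taken from \cite{KNZ}. Many copies of a projection are placed under a projection with coefficient greater than $1$, as in \cite[Lemma 2.5]{KNZ}. The excess of $A$ over $1$ is moved outwards by a rotation, which is a one-step version of the ``spreading out'' in \cite[Lemma 4.4 and Remark 4.5]{KNZ}; see also the $2\times2$ constructions in \cite{KNZstrong}. The remainders are controlled by a strictly positive element, as in \cite[Proposition 3.4]{KNZ}. The simplification comes from the formula in Lemma~\ref{L:simplex} and from an induction that needs only one rotation at a time.

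\section{\bf Finite sums of projections in purely infinite simple $C^*$-algebras}

In this section we construct the projections. From now on $\A$ is simple and purely infinite, the latter meaning that each nonzero hereditary $C^*$-subalgebra of $\A$ contains an infinite projection. The two results that we quote are the following.

\begin{enumerate}
\item[(F1)] If $e,p\in\A$ are nonzero projections and $n\ge1$, then there are $v_1,\dots,v_n\in p\A e$ with $v_i^*v_j=\delta_{ij}e$. In other words, $p$ majorizes $n$ mutually orthogonal copies of $e$ (\cite[Section 1]{Cuntz}; see also \cite[Section V.5]{Davidson}).
\item[(F2)] Every hereditary $C^*$-subalgebra of $\A$ has an approximate identity, not necessarily increasing, of projections. In other words, $\A$ has real rank zero (\cite{Zhang}, \cite[Theorem 2.6]{BP}).
\end{enumerate}

We also record an immediate consequence of the definition.

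\begin{lem}\label{L:below}
If $T\in\Mul(\A)^+$ and $0<\lambda<\|T\|$, then $\lambda p\le T$ for some nonzero projection $p\in\A$.
\end{lem}

\begin{proof}
The hereditary subalgebra $\overline{(T-\lambda)_+\A(T-\lambda)_+}$ is nonzero, so it contains a nonzero projection $p$. In a faithful representation of $\Mul(\A)$ we have $\lambda p\le\lambda\chi_{(\lambda,\infty)}(T)\le T$.
\end{proof}

The next lemma is the main ingredient of the proof.

\begin{lem}\label{L:simplex}
Let $e,p\in\A$ be nonzero projections, let $x\in\A e$, and let $\lambda>1$. Then there are a projection $r\le p$ with $r\ne p$ and a finite sum $S$ of projections of $\A$ such that
$$S\le xx^*+\lambda r\le\lambda^2S.$$
\end{lem}

\begin{proof}
Fix $n$ so large that $\delta:=(\sqrt\lambda+\|x\|)/\sqrt n$ satisfies $2\sqrt\lambda\,\delta+\delta^2\le\lambda-1$. Take $v_1,\dots,v_n$ as in (F1) and define
$$
w:=\frac1n\sum_{j=1}^nv_j,\qquad
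y_j:=\sqrt\lambda\,(v_j-w)+\frac{x}{\sqrt n}\ \in\A e.
$$
Since $w^*w=e/n$, the element $nww^*$ is a nonzero subprojection of the projection $\sum_jv_jv_j^*\le p$. Hence
$$
r:=\sum_{j=1}^n(v_j-w)(v_j-w)^*=\sum_{j=1}^nv_jv_j^*-nww^*
$$
is a proper subprojection of $p$. Because $\sum_j(v_j-w)=0$, the mixed terms in $\sum_j y_jy_j^*$ cancel, and
\begin{equation}\label{e:sum}
\sum_{j=1}^ny_jy_j^*=xx^*+\lambda r.
\end{equation}

From $\|w\|=1/\sqrt n$ we get $\|y_j-\sqrt\lambda\,v_j\|\le\delta$, and so $\|y_j^*y_j-\lambda e\|\le\lambda-1$ by the choice of $n$. As $y_j^*y_j\in e\A e$, this gives
$$e\le y_j^*y_j\le(2\lambda-1)e\le\lambda^2e.$$
Thus $y_j^*y_j$ has an inverse $c_j$ in $e\A e$, and $c_j\le e\le\lambda^2c_j$. It follows that $p_j:=y_jc_jy_j^*$ is a projection with $p_j\le y_jy_j^*\le\lambda^2p_j$. By \eqref{e:sum}, $S:=\sum_jp_j$ is as required.
\end{proof}

\begin{rem}
The elements $v_j-w$ are the vertices of a regular simplex centered at $0$, a classical example of a tight frame, and \eqref{e:sum} is the parallel axis identity. Translating the simplex by $x/\sqrt n$ hardly moves any one vertex, yet it adds all of $xx^*$ to the sum.
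\end{rem}

\section{\bf The case $\|A\|_{ess}\ge1$ and $\|A\|>1$}

We now treat conditions (i) and (ii) together. The first task is to choose the projection $p$ to which Lemma~\ref{L:simplex} will be applied.

\begin{lem}\label{L:rotation}
Let $A\in\Mul(\A)^+$ satisfy $\|A\|_{ess}\ge1$ and $\|A\|>1$, let $b\in\A^+$, and let $\epsilon>0$. Then there are $\lambda>1$ and a nonzero projection $p\in\A$ such that
$$\lambda p\le A\qquad\text{and}\qquad\lambda\|bpb\|<\epsilon.$$
\end{lem}

\begin{proof}
By (F2), some net of projections of $\A$ converges strictly to $1$. Since the norm is strictly lower semicontinuous, we can choose a projection $e\in\A$, and then $t\in(0,1)$, such that
$$
\|eAe\|>1\qquad\text{and}\qquad
\sqrt t\,\|A^{1/2}b\|+\|(1-e)A^{1/2}b\|<\sqrt\epsilon.
$$
Note that $\|(1-e)A(1-e)\|\ge\|A\|_{ess}\ge1$. Fix $\mu$ with $1<\mu<\|eAe\|$, and then $\nu\in(0,1)$ with $t\mu+(1-t)\nu>1$. Lemma~\ref{L:below} gives nonzero projections $g,h\in\A$ with
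$$\mu g\le eAe\qquad\text{and}\qquad\nu h\le(1-e)A(1-e).$$
These inequalities force $g\le e$ and $h\le1-e$, and hence $gAg\ge\mu g$ and $hAh\ge\nu h$.

By (F1) there is $v\in h\A g$ with $v^*v=g$. Put
$$z_\pm:=\sqrt t\,g\pm\sqrt{1-t}\,v.$$
Since $gv=0$, we have $z_\pm^*z_\pm=g$, so $\|z_\pm\|=1$. Moreover,
$$
\tfrac12\big(z_+^*Az_++z_-^*Az_-\big)=t\,gAg+(1-t)\,v^*Av\ge\big(t\mu+(1-t)\nu\big)g.
$$
Therefore $\|z^*Az\|>1$ for at least one $z\in\{z_+,z_-\}$. The element $D:=A^{1/2}zz^*A^{1/2}$ satisfies $D\le A$ and $\|D\|=\|z^*Az\|>1$. By Lemma~\ref{L:below} again, $\lambda p\le D\le A$ for some $\lambda>1$ and some nonzero projection $p\in\A$. Finally, $v^*=v^*(1-e)$ gives
\[
\lambda\|bpb\|\le\|bDb\|=\|z^*A^{1/2}b\|^2
\le\big(\sqrt t\,\|A^{1/2}b\|+\|(1-e)A^{1/2}b\|\big)^2<\epsilon.\qedhere
\]
\end{proof}

Lemmas~\ref{L:simplex} and~\ref{L:rotation} combine to give the inductive step.

\begin{prop}\label{P:step}
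Let $A\in\Mul(\A)^+$ satisfy $\|A\|_{ess}\ge1$ and $\|A\|>1$, let $b\in\A^+$, and let $\epsilon>0$. Then there is a finite sum $S$ of projections of $\A$ such that
$$S\le A,\qquad\|A-S\|>1,\qquad\|b(A-S)b\|<\epsilon.$$
\end{prop}

\begin{proof}
By Lemma~\ref{L:rotation} there are $\lambda>1$ and a nonzero projection $p\in\A$ with $\lambda p\le A$ and $\lambda\|bpb\|<\epsilon/3$. Both properties persist when $\lambda$ is moved closer to $1$, so we may also assume that $(\lambda^2-1)\|bAb\|<\epsilon/3$. Put $T:=A-\lambda p\ge0$ and use (F2) to choose a nonzero projection $e\in\A$ with
$$\|bT^{1/2}(1-e)T^{1/2}b\|<\epsilon/3.$$

Apply Lemma~\ref{L:simplex} to $x:=T^{1/2}e$ to obtain $r$ and $S$. Then
\begin{equation}\label{e:rest}
A-S=\lambda(p-r)+T^{1/2}(1-e)T^{1/2}+(xx^*+\lambda r-S),
\end{equation}
and the three summands are positive. Hence $S\le A$. Since $p-r$ is a nonzero projection, also $\|A-S\|\ge\lambda>1$. The first summand in \eqref{e:rest} is at most $\lambda p$, and the third is at most $(\lambda^2-1)S\le(\lambda^2-1)A$. So each summand $X$ satisfies $\|bXb\|<\epsilon/3$.
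\end{proof}

It remains to iterate, and to check the easy direction.

\begin{proof}[{\bf Proof of Theorem \ref{T:main}}]
The four conditions exclude one another, since $\|A\|_{ess}=\|A\|=1$ in case (iii) and $\|A\|_{ess}=0$ in case (iv).

\emph{Necessity.} A finite sum falls under (iv), so suppose that $A=\sum_{k=1}^\infty p_k$ strictly, where the $p_k\in\A$ are nonzero projections. For $a\in\A$ we have $\|p_ka\|\to0$, and $A\ge p_k$ gives
$$\|A-a\|\ge\|p_k(A-a)p_k\|\ge1-\|p_ka\|\longrightarrow1.$$
Thus $\|A\|_{ess}\ge1$, and in particular $A\notin\A$. If $\|A\|>1$, then (i) or (ii) holds. Otherwise $p_j+p_k\le A\le1$ for $j\ne k$, so the $p_k$ are mutually orthogonal. Then $A$ is a strict limit of projections, hence a projection, and (iii) holds.

\emph{Sufficiency.} Case (iv) is trivial. Since $\A$ is $\sigma$-unital, we can fix $b\in\A^+$ with $b\A$ dense in $\A$. We claim that if $R\in\Mul(\A)^+$ satisfies one of (i)--(iii) and $\epsilon>0$, then there is a finite sum $S\le R$ of projections of $\A$ such that $R-S$ satisfies the same condition and $\|b(R-S)b\|<\epsilon$.

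For (i) and (ii) this is Proposition~\ref{P:step}, because subtracting $S\in\A$ does not change the essential norm. For (iii), apply (F2) to the hereditary subalgebra $R\A R$, which contains $Rb^2R$. It gives a projection $S\in R\A R$ with $\|(R-S)b^2R\|<\epsilon$. Then $R-S$ is a projection outside $\A$, and
$$\|b(R-S)b\|=\|(R-S)b^2(R-S)\|<\epsilon.$$
This proves the claim.

Starting from $A$, apply the claim to the successive remainders with $\epsilon=1,\frac12,\frac13,\dots$, and list the resulting projections in order as $p_1,p_2,\dots$. The elements $R_m:=A-\sum_{k=1}^mp_k$ are positive and decreasing. Hence $\|bR_mb\|$ is decreasing, and it tends to $0$ because a subsequence does. Consequently,
$$\|R_mb\|^2=\|bR_m^2b\|\le\|A\|\,\|bR_mb\|\longrightarrow0.$$
The $R_m$ are self-adjoint and uniformly bounded, and $b\A$ is dense in $\A$. Therefore $R_m\to0$ strictly, that is, $A=\sum_{k=1}^\infty p_k$.
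\end{proof}

\begin{rem}
The proof gives slightly more: in cases (i) and (ii), all the summands can be chosen Murray--von Neumann equivalent to any prescribed nonzero projection $q\in\A$. Indeed, each $p_j$ in Lemma~\ref{L:simplex} is equivalent to $e$, through $y_jc_j^{1/2}$. In Proposition~\ref{P:step}, take $u\in q\A e$ with $u^*u=e$ and apply the lemma to $q$ and $x=T^{1/2}u^*\in\A q$ instead. This leaves $xx^*$ unchanged. For sums of equivalent operators in $\mathbb B(\h)$ and in von Neumann factors, see \cite{BL} and \cite{DK}.
\end{rem}

\end{document}
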